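\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}

\title[Harmonic, visual and quasiconformal measures]{Harmonic measures versus visual and quasiconformal measures in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The harmonic measure of a closed negatively curved manifold is conjectured to be singular to the visual and Patterson--Sullivan measures unless the manifold is locally symmetric. We reduce both conjectures to a linear uniqueness property of the Laplacian: a harmonic function which is negligible compared with the Green function along an open piece of the ideal boundary must vanish. The reduction holds in every dimension $n\ge3$, with no condition on the pinching or on the fundamental group. The uniqueness property itself is not proved.
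\end{abstract}

\maketitle

\section{Introduction}

The universal cover of a closed negatively curved manifold can be explored from a base point in three ways. One may follow a geodesic in a random direction, pick a remote point in an orbit of the fundamental group, or run a Brownian motion. Each procedure leaves a measure on the sphere at infinity: the visual measure, the Patterson--Sullivan (or quasiconformal) measure, and the harmonic measure. On a symmetric space the three coincide. A conjecture going back to D.\,Sullivan \cite{su} asserts that the harmonic and visual measures are singular in all other cases. The same is expected of the harmonic and Patterson--Sullivan measures, see \cite{l2,fox}.

For surfaces this is due to A.\,Katok \cite{kat} and F.\,Ledrappier \cite{l1,l2}. In higher dimension, if the harmonic and Patterson--Sullivan measures are \emph{equal at every base point}, then the manifold is locally symmetric \cite{l2,fl,bfl,bcg}. S.\,Blach\`ere, P.\,Ha\"{\i}ssinsky and P.\,Mathieu \cite{bhm} use the Green metric to show that the two measures are \emph{equivalent} exactly when the harmonic measure has maximal dimension. Their \S1.6 also mentions local symmetry in this connection, but the step from equivalence to equality is an open problem; see the introduction of \cite{fox}.

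Two neighbouring questions were settled recently. The preprint \cite{oai} proves Katok's entropy conjecture, which compares the visual and Patterson--Sullivan measures. The singularity conjecture for finitely supported random walks on Fuchsian groups is proved in \cite{be,kt}, and \cite{bo} treats lattices in higher dimension.

Like P.\,Kosenko and G.\,Tiozzo \cite{kt}, we start from the fact that equivalence of measures gives a geometric formula for Na\"{\i}m's kernel. We show that, on a manifold which is not locally symmetric, horospheres are so irregular that this formula can be differentiated in the direction of arbitrary polynomial deformations. This yields more harmonic functions than a manifold of dimension $n$ can carry. The last count is in the spirit of T.\,Colding and W.\,Minicozzi \cite{cm}. Its difficulty is that a separating hypersurface goes out to infinity, and we deal with this by using polynomials which vanish to high order where it meets the boundary.

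\subsection{Geometric setting}
Let $M=X/\G$ be a closed connected $C^\infty$ Riemannian manifold of negative sectional curvature and dimension $n=d+1\ge3$, with universal cover $X$. Fix $o\in X$. We write $\sigma$, $\rho$ and $\nu$ for the visual, Patterson--Sullivan and harmonic measures on $\partial X$ seen from $o$. The logarithmic volume growth is $v$, the entropy and drift of Brownian motion are $h$ and $\ell$, and the Green function is $G$.

\subsection{Cauchy data at infinity}
For a unit vector $w$, let $C(w)$ be the open cone of angle $\pi/4$ around $w$, and $C_\infty(w)\subset\partial X$ its open ideal boundary. If $u$ is harmonic on $C(w)$ and $u=O(G(o,\cdot))$ at infinity, then $u/G(o,\cdot)$ extends continuously to $C_\infty(w)$ \cite{as}. The limit plays the role of a normal derivative. We consider the following property of $X$.

\medskip
\noindent{\bf (UC)} \emph{If $u$ is harmonic on a cone and $u/G(o,\cdot)$ tends to $0$ at every point of the ideal boundary of that cone, then $u=0$.}
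\medskip

This is uniqueness for the Cauchy problem with data on an open part of $\partial X$. It holds on real hyperbolic space, see R.\,Mazzeo \cite{ma}. Section~\ref{s:cauchy} shows that it always holds for functions decaying faster than a fixed exponential.

\subsection{Characterisation of harmonic measures with maximal dimension}

\begin{theorem}\label{main}
Assume that $X$ satisfies {\rm(UC)}. The following are equivalent.
\begin{itemize}
\item[(i)] $h=\ell v$.
\item[(ii)] The measures $\nu$ and $\rho$ are not mutually singular.
\item[(iii)] The measures $\nu$ and $\sigma$ are not mutually singular.
\item[(iv)] $M$ is locally symmetric.
\end{itemize}
\end{theorem}

The dimension formula of \cite[Thm.\,1.9]{bhm} then gives:

\begin{corollary}
If $X$ satisfies {\rm(UC)} and $M$ is not locally symmetric, then $\dim\nu<\dim\partial X$ for every visual metric.
\end{corollary}

We have not been able to remove (UC), so \emph{the two conjectures are not settled here}. What is proved unconditionally is that any counterexample to either of them carries, on some cone, a non-zero harmonic function with zero Cauchy data. We know of no closed negatively curved manifold with such a function.

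\subsection{Invariant structures of the geodesic flow}
The space $\GG$ of oriented geodesics of $X$ is a symplectic manifold $(\GG,\om)$ of dimension $2d$, on which $\G$ acts. A \emph{natural bundle} over $\GG$ is a vector bundle associated with the jets of Darboux charts through an algebraic representation. A $\G$-invariant object is \emph{almost smooth} if it is continuous on a dense open invariant set and, for each $k$, of class $C^k$ on a possibly smaller such set. The next theorem does not use (UC).

\begin{theorem}\label{structure}
Assume that $M$ is not locally symmetric. After passing to a cover of degree at most two, there is a class of \emph{admissible} charts of $\GG$, consisting either of all Darboux charts, or of all holomorphic Darboux charts of a $\G$-invariant holomorphic symplectic form with real part $\om$, with the following property. Every almost smooth invariant subbundle of a natural bundle extends smoothly to $\GG$ and is the same constant subspace in all admissible charts.
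\end{theorem}

The proof uses Zimmer's smooth algebraic hull \cite{fe} and transitive Lie algebras \cite{gs}. We do not use \cite{oai} and have not compared our method with the one there.

\subsection{Outline of the paper}
Section 2 describes the space of geodesics and computes Na\"{\i}m's kernel. Section 3 turns (UC) into a H\"older estimate. Section 4 constructs harmonic functions with polynomial Cauchy data, and Section 5 counts them and proves Theorem~\ref{main}. The appendices involve only the geodesic flow. Appendix A shows that relations along a single unstable leaf come from invariant subbundles, and Appendix B proves Theorem~\ref{structure}.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the variable quantities. For a function $b$ on a ball of radius $r$, put $\|b\|_{N,r}=\max_{i\le N}r^i\sup|D^ib|$. We say that $b$ has \emph{size $A$ at scale $r$} if $\|b\|_{N,r}\le C_NA$ for all $N$ under consideration.

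\section{The space of geodesics}

\subsection{Weighted leaves}
Write points of $\GG$ as pairs $(\xi,\eta)$ of forward and backward endpoints. Fixing $\xi$ gives a \emph{stable} leaf and fixing $\eta$ an \emph{unstable} leaf. The leaves are smooth Lagrangian submanifolds, and the conditional measures of the Liouville measure $|\om^d|$ on them have smooth positive densities. Leaves and densities vary continuously in the $C^\infty$ topology, and the foliations are H\"older. A \emph{weighted Lagrangian} is a Lagrangian with a smooth positive density given up to a constant factor. Thus leaves are weighted.

In the rest of this section $M$ is not locally symmetric, and we use Theorem~\ref{structure}. Admissible coordinates are written $(x,y)\in\R^d\times\R^d$, and their transition maps are called admissible. In the holomorphic case $\R^d=\C^{d/2}$, gradients refer to the pairing $x\cdot y=\mathrm{Re}\sum x_iy_i$, and the leaves are complex, since an invariant endomorphism field preserves the stable and unstable bundles.

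Take an admissible chart in which $\{y=0\}$ is a piece of an unstable leaf and stable leaves are graphs $x=\nabla S(y)$, with densities $a(y)dy$. The $N$-jet of a weighted graph at a point is the list of the derivatives of $S$ of orders $2,\dots,N+1$ and of $\log a$ of orders $1,\dots,N$. These lists form a vector space $Z_N$. Let $Z'_N\subset Z_N$ be the set of jets of all admissible images of stable leaves, and let $j(x)\in Z'_N$ be the jet of the stable leaf at $(x,0)$.

\begin{theorem}\label{jets}
Fix $N$, $D$, and a norm $|\cdot|'$ on the space of restrictions to $Z'_N$ of polynomials of degree at most $D$. There is $N'$ such that, for any smooth family $p(x,\cdot)$ of such polynomials over a ball $B(x_0,r)$ in a fixed compact part of the chart,
$$\big(|p(x_0,\cdot)|'\big)^2\lesssim r^{-N'}\,\|p\|_{N',r}\sup_{x\in B(x_0,r)}|p(x,j(x))|.$$
The same holds with stable and unstable leaves exchanged.
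\end{theorem}

The proof is at the end of Appendix B. The functions $j$ are relatives of the templates of M.\,Tsujii and Z.\,Zhang \cite{tz}.

\subsection{Normal coordinates}
Fix $\gamma\in\G\setminus\{1\}$, with repelling point $\xi_0$ and attracting point $\eta_0$. It fixes $p_0=(\xi_0,\eta_0)\in\GG$ and contracts the stable leaf $L_0\simeq\partial X\setminus\{\xi_0\}$ towards $p_0$. A function, or a section of an equivariant bundle, on $L_0$ is \emph{$\gamma$-finite} if its translates by the powers of $\gamma$ span a finite-dimensional space. Such functions form an algebra.

In a chart where $L_0=\{x=0\}$, write the unstable leaf through $(0,y)$ as the graph of $\nabla R_y(x)$, with density $b_y(x)dx$, where $R_y(0)=0$ and $b_y(0)=1$.

\begin{lemma}\label{normal}
There is a diffeomorphism $y:L_0\to\R^d$ with $\gamma$-finite components, in which the density of $L_0$ is constant. For each $N$, it extends along any given ball of $L_0$ to an admissible chart in which the leaves through $p_0$ are the coordinate planes, and the derivatives of $R_y$ and $b_y$ at $x=0$ of order at most $N$ are restrictions of $\gamma$-finite functions of $y$.
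\end{lemma}

\begin{proof}
By Birkhoff's normal form, real or holomorphic, there are formal admissible coordinates at $p_0$ in which $\gamma$ commutes with the dilations $(x_i,y_i)\mapsto(e^{t\la_i}x_i,e^{-t\la_i}y_i)$. Here $e^{\pm\la_i}$, with $\la_i>0$, are the moduli of its eigenvalues. Modulo any power of the ideal $(x)$, these coordinates are $\gamma$-finite.

A $\gamma$-finite formal section at $p_0$ of an equivariant bundle over $L_0$ is the Taylor series of a unique smooth $\gamma$-finite section. Indeed, if a column $u$ of smooth sections satisfies $\gamma^*u=Bu$ to infinite order at $p_0$, then $B^{-k}\gamma^{*k}u$ converges in $C^\infty$ on compact sets, and the limit is $0$ if $u$ is flat.

Apply this to jets of functions along $L_0$. The conditions of being a jet of a function, the Poisson relations and the Cauchy--Riemann equations persist, by uniqueness. We obtain jets along $L_0$ of admissible coordinates, of any order, which generating functions realise by charts. A shear $y\mapsto y-\nabla\psi(x)$ of high order straightens the unstable leaf of $p_0$.

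The map $y$ conjugates $\gamma|_{L_0}$ to a polynomial contraction of $\R^d$, so it is a diffeomorphism. This contraction has constant Jacobian and preserves the density of $L_0$ up to a factor, so the density is constant. Finally, $\gamma$ acts on pairs consisting of $y$ and a jet of $(R,b)$ by a map which commutes with the dilations. All the weights of these variables have the same sign, so the map is polynomial and preserves the finite-dimensional spaces of weighted homogeneous polynomials.
\end{proof}

\subsection{Na\"{\i}m's kernel}
Let $K_\xi$ be the Martin kernel. As $x\to\eta\ne\xi$, the ratio $K_\xi(x)/G(o,x)$ tends to Na\"{\i}m's kernel $\Theta(\xi,\eta)$. This kernel is positive and continuous, and $\Theta\,\nu\otimes\nu$ is $\G$-invariant and ergodic \cite{as,kai}.

Let $\Lambda=(\{x=\nabla S(y)\},a\,dy)$ be a weighted Lagrangian close to $L_0$ near $p_0$. Let $(x',y')$ be its intersection with the unstable leaf through $(0,y)$. In cases (ii) and (iii) of Theorem~\ref{main} respectively, put
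\begin{equation}\label{beta}
\beta_\Lambda(y)=e^{\pm v\,(S(y')+R_y(x')-x'\cdot y')},\qquad
\beta_\Lambda(y)=\frac{a(y')\,b_y(x')}{\det\big(1-S''(y')R_y''(x')\big)}.
\end{equation}
The sign is fixed by the sign convention for $\om$ and will play no role.

\begin{lemma}\label{naim}
Assume {\rm(ii)} or {\rm(iii)}. If $\Lambda$ is the stable leaf of a point $\xi$ near $\xi_0$, then near $\eta_0$ the boundary value of $K_\xi/K_{\xi_0}$ is a constant multiple of $\beta_\Lambda$.
\end{lemma}

\begin{proof}
The boundary value is $B(\xi,\eta)=\Theta(\xi,\eta)/\Theta(\xi_0,\eta)$. The three measure classes are ergodic, so $\nu$ is equivalent to $\rho$ or to $\sigma$. By ergodicity on $\GG$, the measure $\Theta\,\nu\otimes\nu$ is then proportional to $e^{2v(\xi|\eta)_o}\rho\otimes\rho$ or to $|\om^d|$.

In the first case, $\Theta$ and $e^{2v(\xi|\eta)_o}$ have the same cross-ratios. The additive cross-ratio of $2(\xi|\eta)_o$ is, up to sign, the symplectic area of the corresponding quadrilateral of leaves \cite{ot}. Integrating $x\cdot dy$ along its sides gives the first formula.

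In the second case, stable holonomies are absolutely continuous with continuous Jacobians. So $\nu$ induces on smooth transversals a continuous density conormal to the stable leaves. By Fubini's theorem this density is $a^{-1}|\det(dx-S''dy)|$, for a suitable normalisation of $a$ on each leaf. On the unstable leaf of $\eta$ it equals $a^{-1}\det(1-S''R_y'')\,dx$. Its product with $B(\cdot,\eta)$ is the conditional measure $c(\eta)b_y\,dx$. Taking $\xi=\xi_0$ shows that $c$ is constant.
\end{proof}

\section{The Cauchy problem at infinity}\label{s:cauchy}

In this section $K$ is a positive harmonic function on a cone $C(w)$ which tends to $0$ on $C_\infty(w)$, the function $u$ is harmonic, and $F=u/K$ is bounded. We use the boundary Harnack theory of M.\,Anderson and R.\,Schoen \cite{as}: on smaller truncated cones, $K$ is comparable to a multiple of the Green function, and $F$ is H\"older up to infinity, with uniform constants. Let $w(t)$ be the geodesic tangent to $w$, let $r$ be the distance to $w(0)$, and let the curvature be at most $-\la^2$.

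\begin{proposition}\label{three}
Assume {\rm(UC)}. There is $L$, depending only on $M$, such that
$$|F(w(L))|\lesssim\Big(\sup_{C_\infty(w)}|F|\Big)^{1/4}\Big(\sup_{C(w)}|F|\Big)^{3/4}.$$
\end{proposition}

Normalise $|F|\le1$ and assume $|F|\le\de$ on $C_\infty(w)$. Two lemmas prepare the proof.

\begin{lemma}\label{decay}
For every $N$ we have $|F|\le C_N(\de+e^{-Nr})$ on the cone of angle $\pi/8$.
\end{lemma}

\begin{proof}
For each $\ep>0$ there is $C_\ep$ such that, for all $w$, $K$ and $u$,
\begin{equation}\label{ehr}
|F(w(1))|\le\ep\sup_{C(w)}|F|+C_\ep\sup_{C_\infty(w)}|F|.
\end{equation}
Otherwise, move a sequence of counterexamples by $\G$ so that the vectors converge, normalise $K(w(1))=\sup|F|=1$, and extract a limit. By the uniform H\"older estimate, the limit has zero boundary values. It also satisfies $|F(w(1))|\ge\ep$, against (UC).

Let $A_j$ be the set where $r\ge j$ and the angle with $w$ is at most $\pi/8+C_1e^{-\la j}$. For $x\in A_{j+1}$, consider the cone pointing to $x$ whose vertex lies one unit before $x$ on $[w(0),x]$. It is seen from $w(0)$ under an angle $O(e^{-\la j})$, so it lies in $A_j$ if $C_1$ is large. Hence $\sup_{A_{j+1}}|F|\le\ep\sup_{A_j}|F|+C_\ep\de$ for large $j$. Take $\ep=e^{-N}$.
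\end{proof}

Put $\tau=r-d(w(L_0),\cdot)-L_0\le0$, with $L_0$ so large that $\{\tau>-1\}$ lies in the cone of angle $\pi/16$. Distance functions have bounded derivatives of all positive orders away from their centres, and $|\nabla\tau|\lesssim e^{-\la r}$. By interpolation, $|\nabla^i\tau|\lesssim e^{-\la r/2}$ for $1\le i\le4$ and large $r$. Let $a=\la/4$ and $\psi=\tau-e^{-ar}$.

\begin{lemma}\label{carl}
There are $r_0$ and $M_0$ such that, for all $s\ge0$, the weight $\Phi=M_0r+s\psi$ satisfies $\|e^\Phi f\|_{L^2}\lesssim\|e^\Phi\Delta f\|_{L^2}$ for $f\in C_c^\infty(\{r>r_0\})$.
\end{lemma}

\begin{proof}
Let $\mu=M_0+sae^{-ar}$ and $\mathbf n=\nabla\Phi/|\nabla\Phi|$. We write $o(1)$ for quantities which are uniformly small when $r_0$ is large. Then $|\nabla\Phi|=(1+o(1))\mu$ and $|\Delta\mu|+|\Delta\Phi|+|\Delta^2\Phi|\lesssim\mu$. Since $\nabla^2r\ge\la(g-dr^2)$,
$$\nabla^2\Phi\ge\mu\big((\la-o(1))g-(\la+a)\,\mathbf n\otimes\mathbf n\big).$$
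With $U=e^\Phi f$ we have $e^\Phi\Delta f=SU+AU$, where $S=\Delta+|\nabla\Phi|^2$ and $A=-2\nabla\Phi\cdot\nabla-\Delta\Phi$. Integration by parts gives
\begin{align*}
\|SU+AU\|^2={}&\|SU\|^2+\|AU\|^2\\
&+\int4\nabla^2\Phi(\nabla U,\nabla U)+\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)U^2,\\
\int\mu|\nabla U|^2={}&\int\mu|\nabla\Phi|^2U^2-\mu U\,SU+\tfrac12(\Delta\mu)U^2 .
\end{align*}
Also $\mu(\partial_{\mathbf n}U)^2\lesssim\mu^{-1}(AU)^2+\mu U^2$. For large $M_0$ the terms involving $SU$ and $AU$ are absorbed, and
$$\|SU+AU\|^2\ge\int\big(4(\la-a-o(1))\mu^3-C\mu^2\big)U^2\gtrsim\|U\|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Let $c=e^{-ar_0}$, so that $\{\psi>-c\}\subset\{r>r_0,\ \tau>-1\}$. Choose $L$ with $\psi\ge-c/4$ on $B(w(L),1)$, and normalise $K(w(L))=1$. Choose $N$ with $e^{(M_0-N)r}\in L^2(X)$, and define $T$ by $\de=e^{-2NT}$. We may assume $T>L+1$.

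Let $\chi$ be a cut-off with bounded derivatives, equal to $1$ on $\{\psi\ge-c/2,\ r\le T\}$ and supported in $\{\psi>-c,\ r<T+1\}$. By Lemma~\ref{decay} and interior estimates, $|u|+|\nabla u|\lesssim e^{-2Nr}$ on its support. Lemma~\ref{carl} for $\chi u$ yields
$$e^{-sc/4}\|u\|_{L^2(B(w(L),1))}\lesssim e^{-sc/2}+e^{-NT}.$$
Choose $s$ with $e^{-sc/2}=\de^{1/2}$.
\end{proof}

\noindent{\bf Remark.} Property (UC) is used only for (\ref{ehr}). Without it, the last proof still shows that a harmonic function which is $O(e^{-2Nr})$ on a cone vanishes.

\section{Polynomial Cauchy data}

Throughout this section (UC) holds, $M$ is not locally symmetric, and (ii) or (iii) holds. Let $K=K_{\xi_0}$ and $Y=(X\cup\partial X)\setminus\{\xi_0\}$. A \emph{solution} on a subset of $Y$ is a continuous function $F$ such that $FK$ is harmonic in the interior points lying in $X$. Its \emph{datum} is its restriction to $\partial X\setminus\{\xi_0\}=\R^d$. Composition with $\gamma$ preserves solutions.

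Let $e_1$ be the first basis vector. Put $w_y(t)=e^{\pm vR_y(te_1)}$ in case (ii) and $w_y(t)=b_y(te_1)$ in case (iii). For a polynomial $P$ on $\R^d$, define
$$\DD_jP(y)=\frac{d^j}{dt^j}\Big|_{t=0}\,P\big(\nabla R_y(te_1)\big)\,w_y(t).$$
This is a differential operator of order at most $j$. Its coefficients are polynomials in $y$ and in the jets of the unstable leaves, so $\DD_jP$ is $\gamma$-finite by Lemma~\ref{normal}.

Fix a compact neighbourhood $\Omega$ of $\eta_0$ in $Y$, and set $\Omega_j=\gamma^{-j}\Omega$ and $B_j=\Omega_j\cap\partial X$. Apply Proposition~\ref{three} to cones pointing away from $\xi_0$. After replacing $\gamma$ by a power, the $\Omega_j$ increase to $Y$ and, for sup norms,
\begin{equation}\label{iter}
\log\|F\|_{\Omega_j}\le C+\tfrac14\log\|F\|_{B_{j+1}}+\tfrac34\log\|F\|_{\Omega_{j+1}}.
\end{equation}

\begin{proposition}\label{modes}
For all $m$ and all polynomials $P_1,\dots,P_m$, the function $\beta=\sum_{j=1}^m\DD_jP_j$ is the datum of a solution $F$ on $Y$ which depends linearly on $\beta$ and satisfies
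\begin{equation}\label{growth}
\log\|F\|_{\Omega_j}\le4C+\sum_{i\ge1}\tfrac14\big(\tfrac34\big)^{i-1}\log\|\beta\|_{B_{j+i}}.
\end{equation}
If $\beta=0$ and no $P_j$ is a non-zero constant, then all the $P_j$ vanish.
\end{proposition}

Call a germ $\beta$ at $\eta_0$ \emph{approximable} if for every $A$ there is $A'$ such that, for all large $k$, some solution $F$ on $\Omega$ satisfies $\|F\|_\Omega\le e^{A'k}$ and $\|F-\beta\|_{B_{-k}}\le e^{-Ak}$. Approximable germs form a vector space, stable under $\beta\mapsto\beta\circ\gamma$.

\begin{lemma}\label{approx}
Let $\Lambda_t$ be the image of the weighted leaf $L_0$ under a smooth finite-dimensional family of admissible maps near $p_0$, starting at the identity. Then every derivative of $\beta_{\Lambda_t}$ at $t=0$ is approximable.
\end{lemma}

\begin{proof}
Multiplying by a smooth function of $t$, we may normalise $S(0)=0$ and $a(0)=1$. For $y\in B_{-k}$, the function $R_y$ is $O(e^{-ck})$ in every $C^i$ norm, with $c>0$ independent of $i$. This follows from H\"older continuity and interpolation. Solve $y'=\nabla R_y(\nabla S(y'))$ by iteration and expand (\ref{beta}). For each $N$ we get
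$$\beta_\Lambda(y)=p_y(\nabla S(0),j_\Lambda)+O(e^{-cNk}).$$
Here $j_\Lambda\in Z_N$ is the jet of $\Lambda$ at $y=0$, and $p_y(x,\cdot)$ is a polynomial of bounded degree whose coefficients are smooth in $x$, uniformly in $y$.

Let $\mu$ be a signed measure on $B_{-k}$ of total variation $1$, and write $\beta_\xi$ for the function attached to the stable leaf of $\xi$. Given $A$, take $cN\ge2A$ and apply Theorem~\ref{jets} to $\int p_y\,d\mu(y)$. Since $j_{\Lambda_t}\in Z'_N$, we obtain for small $t$
$$|\mu(\beta_{\Lambda_t})|\lesssim\Big(e^{-2Ak}+\sup_\xi|\mu(\beta_\xi)|\Big)^{1/2}\lesssim e^{-Ak}+e^{Ak}\sup_\xi|\mu(\beta_\xi)|,$$
where $\xi$ runs over a small neighbourhood of $\xi_0$.

By the Hahn--Banach theorem, $\beta_{\Lambda_t}$ is within $O(e^{-Ak})$ on $B_{-k}$ of a finite sum $\sum c_i\beta_{\xi_i}$ with $\sum|c_i|\lesssim e^{Ak}$. By Lemma~\ref{naim} and the boundary Harnack inequality, the $\beta_\xi$ are data of solutions which are uniformly bounded on $\Omega$. Finally, approximate a derivative of order $j$ by a finite difference of step $e^{-Ak}$, and use the above with $(j+1)A$ in place of $A$.
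\end{proof}

\begin{lemma}\label{lift}
A continuous $\gamma$-finite function $\beta$ with approximable germ is the datum of a solution on $Y$ which depends linearly on $\beta$ and satisfies {\rm(\ref{growth})}.
\end{lemma}

\begin{proof}
The functions $\beta\circ\gamma^i$, $i\ge0$, span a finite-dimensional space of approximable functions. It contains $\beta\circ\gamma^{-2k}$, with norm at most exponential in $k$. Approximate this function on $B_{-k}$ and compose with $\gamma^{2k}$. We get solutions $F_k$ on $\Omega_{2k}$, of norm at most $e^{A'k}$, with $\|F_k-\beta\|_{B_k}\le e^{-k}$.

Iterating (\ref{iter}) from $j$ to $k$ gives $\|F_{k+1}-F_k\|_{\Omega_j}\lesssim e^{-k}$ for each fixed $j$. So $F_k$ converges to a solution with datum $\beta$. The same iteration applied to $F_k$ gives (\ref{growth}). It also shows that a solution with $\log\|F\|_{\Omega_j}\le O(j)$ is determined by its datum, whence linearity.
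\end{proof}

\begin{proof}[Proof of Proposition \ref{modes}]
We first deform $L_0$ with a parameter $\ep$, and then translate it by $te_1$ in the $x$ direction.

Suppose that all Darboux charts are admissible. In case (ii), use the shear $x\mapsto x+\ep\nabla P(y)$, so that $S=\ep P+te_1\cdot y$. The exponent in (\ref{beta}) is a critical value in $(x',y')$. Hence $\partial_\ep\beta_\Lambda$ at $\ep=0$ equals $\pm vP(\nabla R_y(te_1))w_y(t)$. In case (iii), use the cotangent lift of a local diffeomorphism of $L_0$ sending $dy$ to $(1+\ep P)dy$. Then $\partial_\ep\beta_\Lambda=P(\nabla R_y(te_1))w_y(t)$.

In the holomorphic case, take $\ep\in\C$ and a holomorphic polynomial $Q$. Use $\mathrm{Re}(\ep Q)$ in place of $\ep P$ in case (ii), and the density $|1+\ep Q|^2$ in case (iii). In case (ii) the exponent is a harmonic function of $\ep$. So in both cases $\partial_\ep\partial_{\bar\ep}$ gives the same expression, up to a non-zero constant, with $P=|Q|^2$. These span all real polynomials.

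Thus $\DD_jP$ is approximable by Lemma~\ref{approx}, and Lemma~\ref{lift} applies.

Suppose now that $\beta=0$, and let $l$ be the largest index with $P_l\ne0$. By Theorem~\ref{jets}, the identity $\beta(y)=0$ persists when the jet of the unstable leaf is replaced by any admissible image. Replace $R_y$ by $R_y+\psi$, where $\psi(x)$ is homogeneous of degree $l+1$, and pluriharmonic in the holomorphic case. This leaves $b_y$ unchanged and adds $dP_l(y)(\partial_1^l\nabla\psi)$ to $\beta(y)$. The vector $\partial_1^l\nabla\psi$ is arbitrary, so $P_l$ is constant.
\end{proof}

\section{Harmonic measure of maximal dimension}

We need two local facts on harmonic functions. First, their jets of order less than $k$ at a point span a space of dimension $O(k^d)$, since such a jet is determined by the jets of the Cauchy data on a hypersurface. Second, there are $r_1,c_1>0$ such that a harmonic function vanishing to order $k$ at $x$ satisfies
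\begin{equation}\label{freq}
\sup_{B(x,r_1)}|u|\lesssim e^{-c_1k}\sup_{B(x,4r_1)}|u|.
\end{equation}
This follows from the almost monotonicity of the frequency function \cite{gl}.

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of (i) and (ii) is due to Ledrappier, see \cite[Thm.\,1.9]{bhm}, and (iv) implies the other statements. Assume that (ii) or (iii) holds and (iv) fails.

Fix $m$, and let $R$ be an integer, large in terms of $m$. \emph{The constants $C_2,C_3,\dots$ and $\ep$ below depend neither on $m$ nor on $R$.} Consider the data
$$\beta=\sum_{j=1}^m\DD_j\big((1-|y|^2)^RQ_j\big),\qquad\deg Q_j\le R.$$
By Proposition~\ref{modes}, the corresponding solutions form a vector space $\mathcal V$ with
$$\dim\mathcal V\ge mR^d/d!\,.$$

\noindent{\it Size of the data.} Choose a basis of the polynomials of degree at most $m$ on the unstable version of $Z'_m$. Evaluating it on the jets of the unstable leaves gives $\gamma$-finite functions $s_1,\dots,s_q$ on $\R^d$. Then
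$$\beta=(1-|y|^2)^{R-m}\sum_iT_i(y)s_i(y),\qquad\deg T_i\le2R.$$
For $\beta\ne0$, normalise $\max_i\sup_{|y|\le1/2}|T_i|=1$. By the inequalities of Markov and Bernstein, the $T_i$ have size $1$ at scale $R^{-2}$ around a point where the maximum is reached. Theorem~\ref{jets} shows that $|\sum T_is_i|\ge R^{-C(m)}$ somewhere in $\{|y|\le3/4\}$. Since $7/16>1/e$,
\begin{equation}\label{lower}
\sup_{|y|\le3/4}|\beta|\ge e^{-R}.
\end{equation}
On the other hand $|T_i(y)|\le(C_2+C_2|y|)^{2R}$, and $\gamma$-finite functions grow at most exponentially along the sets $B_j$. So $\|\beta\|_{B_j}\le e^{C_3R(j+1)}$ for $j\ge0$, and (\ref{growth}) gives
\begin{equation}\label{upper}
\|F\|_{\Omega_j}\le e^{C_4R(j+1)}.
\end{equation}
Also, within a small distance $\ep$ of the unit sphere,
\begin{equation}\label{small}
|\beta|\le(3\ep)^{R/2}e^{C_5R}.
\end{equation}

\noindent{\it A separating hypersurface.} Identify $Y$ with $\R^d\times[0,\infty)$. The first coordinate of $x$ is the endpoint of the geodesic from $\xi_0$ through $x$, and the second is $t=e^{-b(x)}$, where $b$ is a Busemann function at $\xi_0$. Let $O=\{|y|<1,\ t<1\}$, and let $\Sigma$ be its frontier in $Y$.

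A point of $\Sigma\cap X$ with small $t$ has the form $w(L)$, where $C(w)$ points away from $\xi_0$ and $C_\infty(w)$ lies within $\ep$ of the unit sphere. These cones stay in a fixed compact subset of $Y$. By Proposition~\ref{three}, (\ref{upper}) and (\ref{small}), we can fix $\ep$, and then $t_0>0$, so that $|F|\le e^{-2R}$ on $\Sigma\cap\{t\le t_0\}$.

The rest of $\Sigma$ is compact in $X$. Cover it by a fixed finite family of balls of radius $r_1$. If $FK$ vanishes to order $C_6R$ at their centres, with $C_6$ large, then (\ref{freq}) and (\ref{upper}) give $|F|\le e^{-2R}$ there as well. This imposes at most $C_7R^d$ linear conditions.

\smallskip
\noindent{\it Conclusion.} Take $m>C_7\,d!$. Some non-zero $F\in\mathcal V$ satisfies all the conditions. Once normalised, it obeys $|FK|\le e^{-2R}K$ on $\Sigma\cap X$. Both sides tend to $0$ at the ideal boundary of $O$. By the maximum principle $|F|\le e^{-2R}$ on $O$, which contradicts (\ref{lower}).
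\end{proof}

\appendix

\section{Smooth hulls of invariant lines}

We now work with the geodesic flow $\vp_t$ on $SM$. Unstable leaves are the strong ones, and weak stable leaves include the flow direction. Objects on $\GG$ invariant under $\G$ correspond to flow-invariant objects on $SM$. A \emph{linear extension} is a smooth vector bundle $V$ over $SM$ with a smooth linear lift of the flow, and $T_t$ denotes the transport of sections. We write $\|b\|_{N;z}$ for the $C^N$ norm on the unstable ball around $z$ of a small fixed radius, which we take as unit.

We use the following standard facts, for suitable $0<\la\le\Lambda$ and $0<\theta\le1/2$.

\begin{itemize}
\item[(A1)] The bundles $E^s$ and $E^u$ are $\theta$-H\"older. We have $\|D^j\vp_{\pm t}\|\lesssim e^{j\Lambda t}$, and all derivatives of $\vp_{-t}$ along unstable leaves are $O(e^{-\la t})$.
\item[(A2)] There is $\kappa$, depending on $V$ but not on $N$, such that
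$$\|T_tb\|_{N;\vp_tz}\le C_Ne^{(\kappa-N\la)t}\|b\|_{N;z}+C_{N,t}\|b\|_{0;z}.$$
Along unstable leaves, $T_t$ sends sections of size $1$ at scale $e^{-\la t}$ to sections of size $e^{\kappa t}$ at scale $1$.
\item[(A3)] Given an unstable ball $D$ of radius $r\le1$, a point $z$ and $\de\le1$, there is $t$ with $\la t=\log(1/r\de)+O(1)$ and $d(z,\vp_tD)\le\de$.
\end{itemize}

Fact (A2) follows from the chain rule and interpolation, and (A3) from the minimality of the foliations.

Consider a continuous invariant line subbundle of $V$ which is uniformly smooth along weak stable leaves, and let $s$ be a local unit section of it. A \emph{relation} is a section $a$ of $V^*$ over an open piece of an unstable leaf such that $a\cdot s=0$.

\begin{theorem}\label{hull}
There are an almost smooth invariant subbundle $W\subset V$ containing $s$, and an integer $N_0$, such that every relation of class $C^{N_0}$ annihilates $W$.
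\end{theorem}

The largest number of pointwise independent $C^N$ relations on some piece of some leaf is non-increasing in $N$. Let $q$ be its limit, reached for $N\ge N_0$. If $q=0$ we take $W=V$.

\subsection{Stability}
The next lemma also holds when $q=0$.

\begin{lemma}\label{stab}
There is $N_1$ such that sections $\Omega$ of $\bigwedge^{q+1}V^*$ along unstable leaves satisfy $|\Omega(z)|^2\lesssim\|\Omega\|_{N_1;z}\,\|\iota_s\Omega\|_{0;z}$.
\end{lemma}

\begin{proof}
If $\Omega$ is $C^{N_0}$ and $\iota_s\Omega=0$, then $\Omega=0$. Otherwise its contractions with constant $q$-vectors would give $q+1$ independent relations. By compactness of $SM$ and Ascoli's theorem, for $N>N_0$ and $\ep>0$,
$$\|\Omega\|_{0;z}\le\ep\|\Omega\|_{N;z}+C_\ep\|\iota_s\Omega\|_{0;z}.$$
Let $\kappa$ bound the growth rates of all the cocycles involved. By (A2) we can choose $N=N_1$, then $t_0$, then $\ep$, so that
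$$\|T_{t_0}\Omega\|_{N;\vp_{t_0}z}\le e^{-3\kappa t_0}\|\Omega\|_{N;z}+C\|\iota_s\Omega\|_{0;z}.$$
Iterating gives $e^{-\kappa t}|\Omega(z)|\lesssim e^{-3\kappa t}\|\Omega\|_{N;z}+e^{\kappa t}\|\iota_s\Omega\|_{0;z}$. Optimise in $t$.
\end{proof}

In a local trivialisation write $s=(s_1,s_2)$ with $s_2\in\R^q$. Suppose that on an unstable ball of small radius $\varrho$ there is a matrix $A$, of size $1$ at scale $\varrho$, with $|s_2-As_1|\le\varrho^{N_1+1}$. Then any smooth row vector $b$ satisfies, for every $N$,
\begin{equation}\label{D}
\|b\|_{0,\varrho}\lesssim\varrho^{-N_1}\big(\|bs_1\|_{0,\varrho}+\varrho^N\sup|D^Nb|\big).
\end{equation}
Indeed, by Taylor's formula we may assume that $b$ is a polynomial of degree less than $N$ and of norm $1$. Apply Lemma~\ref{stab} to a cut-off of the exterior product of $(b,0)$ with the rows of $(-A,1)$.

\subsection{Approximate relations}

\begin{lemma}\label{siegel}
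For every $K$ there is $c>0$ such that, for all small $r$, some ball of $SM$ of radius $cr$ carries a splitting $s=(s_1,s_2)$ and a matrix $A$, of size $1$ at scale $r$, with $|s_2-As_1|\le r^K$.
\end{lemma}

\begin{proof}
We count dimensions, as in Siegel's lemma. Take a chart $(x,y)\in\R^d\times\R^{d+1}$ tangent at its centre to the unstable and weak stable leaves, and dilate it by $1/r$. These leaves become graphs $y=g(x)$ and $x=g(y)$ with $|D^ig|\lesssim r^{\theta i}$ for $i\ge1$.

Let $m$ be the rank of $\bigwedge^qV^*$, and choose $\eta>0$ with $(1+\eta)^{2d+1}<m/(m-1)$. Let $k$ be large and $L=\lfloor(1+\eta)k\rfloor$. Choose a set $\{y_\alpha\}$ in the unit ball on which Lagrange interpolation in degree $L$ is uniquely solvable.

Some unstable ball carries $q$ independent $C^{L+1}$ relations. On it, choose a bundle map $\Pi:\bigwedge^qV^*\to\R^{m-1}$ whose kernel is spanned by their exterior product. By (A2) and (A3), we can transport $\Pi$ to a leaf passing within $r$ of $(0,y_\alpha)$. We get maps $\Pi_\alpha$, of size $r^{-C}$ at the undilated scale $1$, such that $|\iota_s\Omega|\lesssim r^{-C}|\Pi_\alpha\Omega|$ for all $\Omega$. The exponent $C$ does not depend on $k$.

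We seek a section $\Omega$ of $\bigwedge^qV^*$, polynomial of degree at most $k$ in $x$ and at most $k$ in $y$, such that each $\Pi_\alpha\Omega$ has zero $L$-jet along its leaf at $x=0$. By the choice of $\eta$ there are more unknowns than equations. Take a solution of norm $1$.

Along a leaf of either family, at most $k$ derivatives can fall on the explicit variable of $\Omega$. So its derivatives of order $i\ge k$ are $O(r^{\theta(i-k)})$. Hence $|\iota_s\Omega|\lesssim r^{\theta\eta k-2C}$ on the chosen leaves. Interpolation along weak stable leaves extends this bound to the unit ball.

Near a point where $|\Omega|\gtrsim1$, its largest coefficient selects a splitting and $q$ uniformly independent contractions of $\Omega$. Solve these for $s_2$, and take $k$ large.
\end{proof}

\begin{lemma}\label{transport}
There are exponents $c_0$ and $c_k$, $k\ge1$, with the following property. For all $k$, $K'$, $z$ and small $\de$, there is a unit unstable ball $D$ centred within $\de$ of $z$, a matrix $a$ with $q$ rows in $V^*$ defined near $D$, and a right inverse $b$ of $a$ along $D$, such that:
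\begin{itemize}
\item along $D$ at scale $1$, the matrices $a$ and $b$ have size $\de^{-c_0}$ and the $k$-jet of $a$ has size $\de^{-c_k}$;
\item the weak stable derivatives of $as$ of order at most $k$ are bounded by $\de^{K'}$ at the points of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{siegel} with $r=\de$ and $K$ very large. By interpolation, the first $k$ weak stable derivatives of $s_2-As_1$ are $O(\de^{K/2-k})$. Transport $(-A,1)$ and its obvious right inverse for the time $2\la^{-1}\log(1/\de)+O(1)$ given by (A3). Apply (A2) to $V$, $V^*$ and the bundle of $k$-jets of $V^*$.
\end{proof}

\subsection{Iteration}
Fix a large integer $K$, put $k=2K$, and fix a chart and a splitting. An \emph{approximation} on $B(z,r)$ is a matrix polynomial $A$ of degree at most $k$ with $|s_2-As_1|\le r^K$ on that ball. Let $C_*=6(N_1+2)$.

\begin{lemma}\label{step}
Suppose that $A$ is an approximation on $B(z,r)$ with $|A|\le H$, and that $r$ is small in terms of $K$ and an upper bound for $H$. Then for every $z_1\in B(z,r/2)$ there is an approximation on $B(z_1,r^{C_*})$ bounded by $H+r$.
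\end{lemma}

\begin{proof}
Let $\de=r^{C_*}$. Take $D$, $a=(a_1,a_2)$ and $b=\binom{b_1}{b_2}$ from Lemma~\ref{transport} at $z_1$, with $K'$ very large. Use a uniformly smooth chart $(x,y)$, centred at the centre of $D$, in which $D=\{y=0\}$ and weak stable leaves are graphs over $y$.

\smallskip
\noindent{\it Along $D$.} The matrix $e=a_1+a_2A$ satisfies $es_1=as-a_2(s_2-As_1)=O(\de^{-c_0}r^K)$, and $|D^Ne|\lesssim\de^{-c_0}r^{-N}$. By (\ref{D}) and interpolation, $e$ has size $\de^{-c_0}r^{K-2N_1}$ at scale $r^2$. Since
$$1=eb_1+a_2(b_2-Ab_1),$$
for large $K$ the matrix $a_2$ is invertible, with inverse of size $\de^{-c_0}$ at scale $r^2$. So $\tilde A=-a_2^{-1}a_1$ satisfies $|\tilde A-A|\le r^2$ there. Its $k$-jet has size $\de^{-c'_k}$ at that scale, with $c'_k$ independent of $K'$.

Let $\varrho=r^3$. Expand $\tilde A$ to order $k$ in $y$ and to very high order in $x$. We get a polynomial $P$ of bounded degree, and of degree at most $k$ in $y$, such that the weak stable derivatives of order at most $k$ of $E=s_2-Ps_1$ are $O(\de^{k+1})$ at the points $(x,0)$ with $|x|\le\varrho$. The polynomial $P_0(x)=P(x,0)$ is within $2r^2$ of $A$ at these points.

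\smallskip
\noindent{\it Across $D$.} Let $h_0=\varrho^{N_1+2}=\de^{1/2}$. We claim that $|P-P_0|\le1$ on $\{|x|\le\varrho,\ |y|\le h_0\}$. If not, the supremum equals $1$ on a box of some height $h<h_0$. Then $P$ has bounded coefficients in the variables $x/\varrho$ and $y'=y/h$. Along the weak stable leaf through $(x,0)$,
$$E=s_2(x,0)-P(x,hy')s_1(x,0)+O(h/\varrho)$$
in the $C^k$ norm with respect to $y'$. The main term is a polynomial of degree at most $k$ in $y'$, so its coefficients are $O(\varrho^{N_1+1})$. Hence $(P-P_0)(x,hy')\,s_1(x,0)=O(\varrho^{N_1+1})$. By (\ref{D}), $P-P_0=O(\varrho)$ on the box, a contradiction.

By the claim, the weak stable derivatives of $E$ of order $k+1$ are $O(h_0^{-k-1})$. So on $B(z_1,\de)$ we have $E=O(\de^{K+1/2})$ and $|P-A|\lesssim r^2$. Replace $P$ by its Taylor polynomial of degree $k$ in the fixed chart, which again costs $O(\de^{K+1/2})$.
\end{proof}

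\begin{proof}[Proof of Theorem \ref{hull}]
Lemma~\ref{siegel}, followed by a Taylor expansion on a ball of radius $r^2$, gives uniformly bounded approximations on arbitrarily small balls $B(z_0,r_0)$. Put $r_{i+1}=r_i^{C_*}$. By Lemma~\ref{step}, every $z\in B(z_0,r_0/2)$ has uniformly bounded approximations $A_{z,i}$ on $B(z,r_i)$, for all $i\ge1$.

For $z'\in B(z,r_i/2)$, inequality (\ref{D}) gives
$$|A_{z',i+1}(z')-A_{z,i}(z')|\lesssim r_{i+1}^{-N_1}r_i^K\le r_i^{K/2}.$$
Thus $\bar A(z)=\lim A_{z,i}(z)$ exists, and $s_2=\bar As_1$. On every ball of small radius $\varrho$, the function $\bar A$ is within $O(\varrho^{K/2C_*})$ of a polynomial of degree at most $k$. By Campanato's criterion \cite{ca}, it is $C^N$ for $N<K/2C_*$.

For each $N$, therefore, some open set carries a $C^N$ subbundle of corank $q$ containing $s$. By maximality of $q$, every $C^{N_0}$ relation annihilates it. In particular all such subbundles and their transports agree on overlaps. Their union is $W$, and its domains of regularity are dense because the flow is transitive.
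\end{proof}

\section{Invariant structures of the geodesic flow}

We identify $T\GG$ with $E=E^s\oplus E^u=\ker\alpha$, where $\alpha$ is the contact form. Integrability refers to $\GG$. The \emph{flip} $w\mapsto-w$ reverses $\om$ and exchanges $E^s$ and $E^u$. Since $n\ge3$, the spaces $SX$ and $\GG$ are simply connected.

A continuous invariant subbundle of $E$ over an open set is the sum of its intersections with $E^s$ and $E^u$, because this holds at periodic points. On a unit tangent sphere, $E^s\simeq E^u\simeq TS^d$. For even $d$ these bundles have no proper subbundles, because their Euler class is non-zero.

\subsection{Reductive structures}

\begin{lemma}\label{ext}
An almost smooth invariant section $b$ of a linear extension extends smoothly to $SM$. So does an almost smooth invariant reduction of a bundle of jets of charts to a reductive algebraic group.
\end{lemma}

For related results on the propagation of regularity, see \cite{lp}.

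\begin{proof}
Let $b$ be $C^N$ on the open invariant set $U$. For each $\ep>0$, some compact subset of $U$ is $\ep$-dense in every unit unstable ball. So $\|b\|_{0;z}\le C_\ep+C\ep\|b\|_{N;z}$. By (A2), for a suitable $t_0$,
$$\|b\|_{N;\vp_{t_0}z}\le\tfrac12\|b\|_{N;z}+C.$$
The weak unstable leaf of a periodic orbit in $U$ is dense and contained in $U$, and $b$ is therefore uniformly $C^N$ along it. The same holds for the weak stable leaf. Nearby points of these leaves are joined by short paths inside their union, so $b$ extends continuously. The extension is uniformly $C^{N-1}$ along all leaves. Journ\'e's theorem \cite{jo} says that such a function is $C^{N-2}$, and $N$ is arbitrary.

The quotient of an algebraic group by a reductive subgroup is a closed orbit in a representation. This gives the second statement.
\end{proof}

\subsection{Invariant foliations}

\begin{lemma}\label{product}
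There is no smooth invariant splitting of $E$ into two or more non-zero, integrable, mutually $\om$-orthogonal subbundles which are permuted by the flip.
\end{lemma}

\begin{proof}
Each summand is symplectic, so it meets $E^u$ in half its dimension. Hence $d$ is odd, and the splitting does not consist of two summands exchanged by the flip. Regrouping, we get a flip-invariant splitting $E_1\oplus E_2$ with ranks $2d_1$ and $2d_2$.

Then $d\alpha=\om_1+\om_2$, with $\om_i$ closed and $\om_i^{d_i+1}=0$. Since $d\ge3$, the space $H^2(SM;\R)$ comes from $M$ and is fixed by the flip. The flip reverses $\om_i$, so $\om_i=d\alpha_i$. By Stokes' formula,
$$0\ne\int\alpha\,\om_1^{d_1}\om_2^{d_2}=\int\alpha_1\,\om_1^{d_1}\om_2^{d_2}=\int\alpha_2\,\om_1^{d_1+1}\om_2^{d_2-1}=0.\qedhere$$
\end{proof}

The next argument is of the kind used by P.\,Foulon \cite{fou}.

\begin{lemma}\label{sphere}
There is no smooth invariant integrable $F$ with $E^s\subsetneq F\subsetneq E$.
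\end{lemma}

\begin{proof}
Such an $F$ induces a $\G$-invariant topological foliation of $\partial X$, of positive dimension and codimension. Let $\eta$ be the repelling point of an element of $\G$. The preimages of a small foliation chart at the attracting point exhaust $\partial X\setminus\{\eta\}$. Hence the leaves in $\partial X\setminus\{\eta\}$ are closed, nowhere dense, and accumulate at $\eta$. So each leaf in $\partial X$ is nowhere dense. But it accumulates at all such points $\eta$, which are dense.
\end{proof}

\begin{proposition}\label{coiso}
Let $F\subset E$ be almost smooth, invariant, integrable and coisotropic. Then $N=F^\perp$ is contained in $E^s$ or in $E^u$.
\end{proposition}

\begin{proof}
Suppose that $N=N^s\oplus N^u$ with both summands non-zero. Let $F$ be $C^k$ on the open invariant set $U$, where $k$ is large in terms of the flow alone. Near a small closed ball $O\subset U$, choose first integrals $b=(b_1,\dots,b_r)$ of $F$. Their Hamiltonian fields $Y_i\in E$ commute and span $N$. They define an invariant flat affine structure on the leaves of $N$ in $U$, with exponential map $\exp$.

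Call $x$ \emph{good} if its forward orbit is dense. Flowing to a late visit to $O$ shows the following for good $x$. The map $\exp_x$ is defined on all of $N^s_x$ and takes values in $W^s(x)$. Moreover, a path in $N^s_x$ from $0$ whose image is bounded in $W^s(x)$ lies in a compact disc embedded by $\exp_x$. The symmetric statements hold when the backward orbit is dense.

\smallskip
\noindent{\it Step 1: uniform bounds.} Let $w$ range over a bounded set of $C^9$ maps $\R^r\to\R^r$. Put $Y_w=\sum w_i(b)Y_i$ and $\Phi^w_\tau(x)=\exp_x(\tau Y_w(x))$. Where defined, these maps preserve $F$ and the volume. Call $(x,w)$ \emph{stable} if $Y_w(x)\in E^s$. We claim that, for good stable pairs with $x$ in a smaller ball $O'$, the $8$-jet $J(x,w,\tau)$ of $\Phi^w_\tau$ at $x$ is bounded and uniformly H\"older in $(x,w)$, for $0\le\tau\le1$. It is clearly bounded and Lipschitz for $\tau$ in a short interval $[0,\tau_0]$.

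Embed $SM$ in a Euclidean space, and fix large $A$ and $K$. Suppose that $(x,w)$ is stable and that $\vp_{t'}x\in O$, with $t'$ large. We first show:

\smallskip
$(*)$ for $t'/A\le t\le t'$, the $8$-jet of $\vp_t\circ\Phi^w_\tau$ at $x$ is within $O(e^{-Kt'})$, on $[0,1]$, of a polynomial in $\tau$ of bounded degree.
\smallskip

For $t=t'$ this is Taylor's formula for $\exp$ near $O$. Indeed $d\vp_{t'}Y_w(x)=O(e^{-\la t'})$, so the $j$th derivative in $\tau$ is $O(e^{Ct'-\la jt'})$.

Suppose that $(*)$ holds at time $t$. A polynomial of bounded degree is controlled on $[0,1]$ by its values on $[0,\tau_0]$. So the curve $\vp_t\Phi^w_\tau(x)$ has diameter $O(e^{-\la t})$. For $u\le\la t/2\Lambda$ we may then replace $\vp_{-u}$ near this curve by a Taylor polynomial. This gives $(*)$ at time $t-u$, with the error multiplied by $e^{Ct'}$. The number of steps depends only on $A$ and the flow, so it suffices to start with a larger $K$.

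Now take two stable pairs at distance $O(e^{-\theta\la t'/2})$, which visit $O$ at times in $[t'/2,t']$. Apply $(*)$ at $t=t'/A$, compare on $[0,\tau_0]$, and return to time $0$. If $A$ is large, their jets $J$ differ by $O(e^{-\theta\la t'/4})$ on all of $[0,1]$.

Every stable pair is within $O(e^{-\theta\la t})$ of one which visits $O$ at any prescribed large time $t$. Use the times $t',t'/2,t'/4,\dots$ and sum the differences. The claim follows.

\smallskip
\noindent{\it Step 2: stable geodesics meet no singularity.} Fix $w_0\in\R^r$. Let $w(x)$ be its orthogonal projection on $\{w:\sum w_iY_i(x)\in E^s\}$, and put $\Psi(x)=\exp_x(\sum w_i(x)Y_i(x))$. By Step 1, $\Psi$ extends continuously to $O'$, and it preserves stable leaves.

On a local weak stable leaf $L$, the above subspace is the conormal space of $b(L)$. So $w$ is a uniformly regular function of $b$ there. If $L$ is good, Step 1 and the preservation of volume bound $\Psi|_L$ in $C^2$, together with the inverse of its derivative. Hence its image contains a ball of uniform radius in the leaf. Step 1 also bounds the $7$-jet of $F$ on this image.

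Thus, for any $x$ in the interior of $O'$, the $7$-jet of $F$ is bounded on the part of $U$ near $\Psi(x)$. As in Lemma~\ref{ext}, $F$ extends near $\Psi(x)$ as a $C^4$ bundle. With this extension, $\exp_x$ is defined on all of $N^s_x$, with values in $W^s(x)$, for \emph{every} $x$ in the interior of $O'$.

\smallskip
\noindent{\it Step 3: a contradiction in $SX$.} The maps $\Psi$ are local diffeomorphisms on a good stable leaf, and almost every point of that leaf has dense backward orbit. So we can choose a good $x$ in the interior of $O'$ and $0\ne w\in N_x^s$ such that $z_T=\exp_x(Tw)$ has dense backward orbit for all rational $T$. Let $c(t)=\exp_x(te)$, $0\le t\le1$, with $e\in N^u_x$ small and non-zero.

For a unit vector $z$, let $H^+(z)$ and $H^-(z)$ be the open horoballs bounded by its stable and unstable horospheres. If $W^s(z')$ meets $W^u(z)$, then $H^+(z')$ and $H^-(z)$ are disjoint and tangent. We claim that $W^s(c(t))$ meets $W^u(z_T)$ for all $t$.

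Identify the fibres of $N$ by parallel transport from $x$. We continue, from $t=0$, a common point
$$te+w(t)=Tw+e(t)$$
of the affine subspaces $te+N^s_{c(t)}$ and $Tw+N^u_{z_T}$. We require that the two germs of affine parametrisation at this point, obtained through $c(t)$ and through $z_T$, coincide. The image point then lies in $W^s(c(t))\cap W^u(z_T)$. In particular the two subspaces are transverse, so the set of such $t$ is open.

As $t$ increases to a limit $t_1$, the horoballs $H^+(c(t_1))$ and $H^-(z_T)$ remain disjoint, so their centres differ. Hence the image point converges in $W^u(z_T)$. Then $e(t)$ converges, and so does $w(t)$. By Step 2 the set is closed, and the claim follows.

The points $z_T$ are unbounded in $W^s(x)$. So along a subsequence the centres of $H^-(z_T)$ tend to the centre $\xi$ of $H^+(x)$. These horoballs are tangent to $H^+(c(1))$, whose centre is not $\xi$. They therefore converge to a horoball centred at $\xi$. But they are disjoint from $H^+(x)$, which is absurd.
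\end{proof}

\subsection{The formal symmetry algebra}
Choose inductively an almost smooth invariant reduction $P_m$ of the bundle of $m$-jets of Darboux charts, lying over $P_{m-1}$, with a minimal semialgebraic structure group $H_m$. By minimality, $H_{m+1}\to H_m$ is onto. Write $H=H_1$.

Any almost smooth invariant subbundle or tensor of order $m$ is constant in the frames of $P_m$. Indeed, along a dense orbit its values lie in one $H_m$-orbit. This orbit is open in its closure, so the same holds on a dense open set. We can then reduce to a stabiliser, and minimality shows that the orbit is a point.

The identity component $H^0$ contains a power of the holonomy of a periodic orbit. Therefore
\begin{equation}\label{nofix}
\text{$H^0$ fixes no non-zero vector in any subquotient of $E_\C$.}
\end{equation}

Let $z$ be a point near which every $P_m$ is $C^k$ for every $k$. Such points are residual. Let $\g$ be the Lie algebra of formal symplectic vector fields at $z$ which preserve all almost smooth invariant subbundles of natural bundles.

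Jets of such subbundles are again such subbundles, and by Chevalley's theorem each $P_m$ is defined by one of them, up to finite index. So a formal field is in $\g$ exactly when its lifts are tangent to all the $P_m$ over $z$. Hence $\g$ is transitive, and the $m$-jets of its isotropy form the Lie algebra of $H_m$. By transitivity, a $\g$-invariant submodule of the formal sections of a natural bundle is a subbundle, determined by its fibre at $z$.

Call an object of finite order \emph{canonical} if it is attached to $\g$ by a rule which is invariant under formal diffeomorphisms preserving $\pm\om$. It is constant in our frames, so it defines an almost smooth object invariant under the flow and the flip. We have two constraints.

\smallskip
(a) \emph{A canonical integrable coisotropic subbundle equals $E$.} This follows from Proposition~\ref{coiso} and flip invariance.

(b) \emph{If $D\ne0$ is canonical and both $D$ and $D^\perp$ are integrable, then $D=E$.} Indeed, the Hamiltonian fields of the first integrals of $D$ span $D^\perp$, so they preserve $D^\perp$ and $D$. Thus $D+D^\perp$ is integrable, and it equals $E$ by (a). Now apply Lemmas~\ref{ext} and~\ref{product}.
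\smallskip

Let $\tilde\g$ be the Poisson algebra of the Hamiltonians of $\g$, constants included.

\begin{lemma}\label{finite}
If $\dim\g<\infty$, then $E^s$ and $E^u$ are smooth.
\end{lemma}

\begin{proof}
Suppose first that $\g$ is not semisimple. The last non-zero derived algebra $\mathfrak a$ of its radical is a canonical abelian ideal. Let $\tilde{\mathfrak a}$ be its preimage in $\tilde\g$. The level sets of the centre of $\tilde{\mathfrak a}$ form a canonical coisotropic foliation. By (a) this centre consists of constants, so $\tilde{\mathfrak a}$ is a Heisenberg algebra. By (b), $\mathfrak a$ is transitive.

It defines a canonical flat symplectic connection, which extends to $\GG$ by Lemma~\ref{ext}. The developing map lifts to a strict contact map $SX\to\R^{2d+1}$, equivariant under a volume-preserving affine action of $\G$. This map is equivariantly homotopic to one which factors through $X$. So $SM$ has volume zero (compare \cite{gh}), a contradiction.

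Hence $\g$ is semisimple. Let $\mu\in\g^*\simeq\g$ be the value of the moment map at $z$. The isotropy is the centraliser of $\mu$. The nilpotent part of $\mu$ lies in $[\g,\mu]\simeq E_z$ and is fixed by the isotropy, so it vanishes by (\ref{nofix}).

All the $H_m$ are therefore reductive, and the structures extend to $\GG$ by Lemma~\ref{ext}. An infinitesimal symmetry is determined by its $1$-jet, so these $1$-jets form a flat bundle over the simply connected space $\GG$. Thus $\g$ acts transitively on all of $\GG$ and is normalised by $\G$. The moment map is a local diffeomorphism to a semisimple adjoint orbit.

If the hyperbolic part of $\mu$ is non-zero, its parabolic subalgebra defines a smooth invariant coisotropic foliation $F\ne E$. By Proposition~\ref{coiso} it contains $E^s$ or $E^u$, and by Lemma~\ref{sphere} it equals that bundle. The flip gives the smoothness of the other one.

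Suppose that $\mu$ is elliptic. Then $\mathrm{ad}\,\mu$ defines an invariant complex structure $J$ which preserves $\om$, $E^s$ and $E^u$. So $S^d$ is almost complex, and $d\in\{2,6\}$ by the Borel--Serre theorem. As $E^u$ has no proper subbundle, $\mathrm{ad}\,\mu$ is a multiple of $J$. Thus $\GG$ maps locally biholomorphically to a compact Hermitian symmetric space $Q$ of complex dimension $d$. If $Q$ is reducible, the induced splitting of $E$ can only be $E^s\oplus E^u$, and we are done.

Otherwise $Q$ is $\mathbb P^2$, $\mathbb P^6$, the quadric of dimension $6$, $\mathrm{Gr}(2,5)$ or $\mathrm{LG}(3,6)$. The form $\om$ and a Hermitian metric identify $E^s$ and $E^u$ as complex bundles. So the pull-back of $TQ$ to $S^d$ has Chern number $c_{d/2}=\pm4$. For $\mathbb P^2$ this number is divisible by $3$.

For $d=6$ we would have $\mathrm{ch}_3=\pm2$. On $S^6$, the number $\mathrm{ch}_3$ is an integer, and it vanishes for bundles of rank at most two. In $K$-theory, the tangent bundles of $\mathbb P^6$, the quadric and $\mathrm{Gr}(2,5)$ are polynomials in such bundles, so they give $0$. For $\mathrm{LG}(3,6)$ we have $TQ=\mathrm{Sym}^2S$ with $S$ of rank $3$, which gives $7\,\mathrm{ch}_3(S)$. Every case is excluded.
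\end{proof}

\begin{lemma}\label{infinite}
If $\dim\g=\infty$, then $\tilde\g$ consists either of all formal functions, or of the real parts of all formal holomorphic functions for a holomorphic symplectic form on $\GG$ with real part $\om$, invariant under a subgroup of $\G$ of index at most two.
\end{lemma}

\begin{proof}
Let $g_m\subset\mathrm{Sym}^mE_z^*$ be the space of leading terms of the elements of $\tilde\g$ which vanish to order $m$. Let $\mathcal I$ be the left ideal of formal differential operators annihilating $\tilde\g$. The $m$-jets of elements of $\tilde\g$ generate a $\g$-invariant module, hence a subbundle. It follows that the homogeneous parts of $\mathrm{gr}\,\mathcal I$ are subbundles with fibres $g_m^\perp$. The ideal $\bigoplus g_m^\perp$ has infinite codimension, so its zero set
$$\Xi=\{l\in E^*_{z,\C}:\ l^m\in g_m\otimes\C\text{ for all }m\}$$
is not $\{0\}$. Identify $E^*$ with $E$ by $\om$. For $l\in\Xi$, the square $l^2$ lies in the complexified Lie algebra of $H$. So the transvections $u\mapsto u+t\,\om(l,u)l$ preserve $\Xi$ and all invariant tensors.

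The sections of the canonical subbundle $\Xi^\perp$ are the elements of degree one of the radical of $\mathrm{gr}\,\mathcal I$. Gabber's theorem \cite{ga} says that this radical is closed under Poisson brackets. So $\Xi^\perp$ is integrable, and by (a) the set $\Xi$ is not isotropic.

If $l,l'\in\Xi$ and $\om(l,l')\ne0$, transvections show that $\Xi$ contains their span. Let $D_1,D_2,\dots$ be the maximal non-isotropic linear subspaces of $\Xi$. By maximality, an element of $\Xi$ either lies in $D_i$ or is orthogonal to it. Hence the $D_i$ are mutually orthogonal, finite in number and $H^0$-invariant.

Let $D$ be a sum of some of them, and let $\mathcal L:\bigwedge^2D\to E_\C/D$ be its bracket tensor. For $l\in D_i$, invariance under transvections reads
$$\om(l,u)\mathcal L(l,u')=\om(l,u')\mathcal L(l,u).$$
So $\mathcal L(l,\cdot)=\om(l,\cdot)c_l$ for generic $l$. By antisymmetry $c_l$ is constant on $D_i$, and by (\ref{nofix}) it is zero. The bracket tensor of $D^\perp$ takes values in the elements of $E_\C/D^\perp\simeq D^*$ fixed by all these transvections, so it vanishes too. Thus $D$ and $D^\perp$ are integrable.

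By (b), $E_\C=\bigoplus D_i$. This splitting has reductive stabiliser, so it extends to $\GG$ by Lemma~\ref{ext}. Lemma~\ref{product}, applied on a finite cover, leaves two possibilities: $E_\C=D_1$ or $E_\C=D_1\oplus\bar D_1$.

In the first case $g_m$ is the whole of $\mathrm{Sym}^mE_z^*$. In the second, $D_1$ defines an integrable complex structure, invariant up to sign. Since $D_1\perp\bar D_1$, the closed form $\om$ is the real part of a holomorphic symplectic form. The algebra $\g$ preserves this structure, and $g_m\otimes\C$ contains $\mathrm{Sym}^mD_1\oplus\mathrm{Sym}^m\bar D_1$. As $\tilde\g$ is closed in the formal topology, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
If $E^s$ and $E^u$ are smooth, then the geodesic flow is smoothly conjugate to that of a locally symmetric manifold, by Y.\,Benoist, P.\,Foulon and F.\,Labourie \cite{bfl}. The manifold $M$ is then locally symmetric, by G.\,Besson, G.\,Courtois and S.\,Gallot \cite{bcg}. So $\dim\g=\infty$ by Lemma~\ref{finite}.

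Passing to a finite cover does not change $\g$. By Lemma~\ref{infinite}, the group $H_m$ has the same Lie algebra as the connected group of $m$-jets of admissible maps. Hence $P_m$ is, up to a right translation, the bundle of jets of admissible charts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
The $N$-jets of weighted Lagrangians form an algebraic homogeneous space of a jet group. By Chevalley's theorem it embeds equivariantly in the projective space of a representation. Pass to a symmetric power. Then all polynomials of degree at most $D$ on $Z_N$ become ratios of linear forms, with a common denominator which has no real zero on $Z_N$.

Let $V$ be the associated natural bundle. The jets of the stable leaves define an invariant line in $V$, as in Appendix A. Let $W$ be given by Theorem~\ref{hull}. By Theorem~\ref{structure}, $W$ is smooth on all of $\GG$ and contains the line of every point of $Z'_N$. The domain provided by Theorem~\ref{hull} is dense in every unstable leaf, so the linear extension $W$ has $q=0$. Lemma~\ref{stab} for $W$, applied after a cut-off at scale $r$, is the required inequality. Reversing time gives the unstable case.
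\end{proof}

\end{document}
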